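\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Normalized solutions of every mass]{Normalized solutions of every mass for supercritical magnetic Schr\"odinger equations on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the magnetic nonlinear Schr\"odinger equation with a mass-supercritical power $p>6$ on a connected, locally finite metric graph, with potentials $A\in L^2_{\rm loc}$ and $1\le V\in L^1_{\rm loc}$. Unless the graph is a star, the equation with the nonlinearity on the whole graph has infinitely many solutions of every prescribed mass, with energies tending to $+\infty$. No spectral, decay or periodicity assumption is needed, and neither the exclusion of stars nor the condition $p>6$ can be dropped. The same conclusion holds on stars when $V$ has a well, and on all graphs when the nonlinearity is localized. For localized nonlinearities and discrete spectrum we cover every $p>2$ and every mass.
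\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about standing waves of prescribed mass for a magnetic Schr\"odinger operator on a metric graph. Such graphs describe waves in thin branched structures; a general reference is \cite{BK}.

Let $\G$ be a connected metric graph, whose edges are copies of compact intervals or of $[0,+\infty)$. Loops and multiple edges are allowed, and a loop counts twice in the degree of its vertex. We always assume that $\G$ is \emph{locally finite}: each bounded set meets finitely many edges. A \emph{compact subgraph} is a non-empty finite union of bounded edges. The usual example is the compact core of a graph with finitely many edges.

Inserting or erasing vertices of degree two does not change the problems below. We call $\G$ a \emph{star} if, up to such vertices, it consists of $N\ge1$ half-lines with a common origin. In particular the half-line and the line are stars.

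\subsection{Nonlinear Schr\"odinger equations on metric graphs}
The model problem is
\[
-u''-\lambda u=\chi|u|^{p-2}u,\qquad\int_\G|u|^2\,dx=\mu,
\]
with Kirchhoff conditions and with $\lambda$ unknown. Either $\chi\equiv1$, or the nonlinearity is \emph{localized}, that is, $\chi=\chi_\K$ for a compact subgraph $\K$. For $p\le6$ one can use minimization and genus theory; see for instance \cite{AST,AST2,Do}. For $p>6$ the energy is unbounded below at each mass, and there are three cases.

On compact graphs, small masses were treated in \cite{CJS,JS}. Galant and Weth \cite{GW} then obtained infinitely many solutions of every mass, with $\lambda\to+\infty$. An analogue on bounded domains is due to Wang and Chang \cite{WC}.

On noncompact graphs with a localized nonlinearity, every mass carries a positive solution \cite{BCJS}, and in fact infinitely many solutions, as shown by Carrillo, Galant, Jeanjean and Troestler \cite{CGJT}. Prajapati and Goel \cite{PG} found a positive solution of every mass for a class of bounded nonnegative potentials vanishing at infinity.

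On noncompact graphs with $\chi\equiv1$, mass can escape to infinity and much less is known. Dovetta, Jeanjean and Serra \cite{DJS} found positive solutions of \emph{small} mass on periodic graphs, and on graphs with finitely many edges under topological assumptions. We know of no result for arbitrary masses on general graphs, even without potentials.

\subsection{The magnetic equation}
Normalized solutions with magnetic and electric potentials were studied by d'Avenia, He and Ji \cite{DHJ}, whose setting we adopt. For ground states see also \cite{CGS}.

\subsubsection{The functional setting}
Throughout, $A\in L^2_{\rm loc}(\G,\R)$, $V\in L^1_{\rm loc}(\G,\R)$ and $V\ge1$. Put $D_A=-i\frac{d}{dx}-A$. Let $X=H^1_A(\G,\C)$ be the space of continuous, edgewise locally absolutely continuous functions for which
\[
\norm u^2:=\int_\G\big(|D_Au|^2+V|u|^2\big)\,dx<+\infty .
\]
It is a separable Hilbert space \cite[Lemma 2.1]{DHJ}, which we regard as real. We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_2$ for the real inner products of $X$ and $L^2$, and $D_A^2+V$ for the self-adjoint operator defined by this form. We consider
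\begin{equation}\label{P}
D_A^2u+Vu-\lambda u=\chi|u|^{p-2}u\quad\text{on }\G,\qquad\norm u_2^2=\mu,
\end{equation}
with magnetic Kirchhoff conditions. A \emph{solution} is a pair $(u,\lambda)\in X\times\R$ with $\norm u_2^2=\mu$ and $E'(u)=\lambda(u,\cdot)_2$, where
\[
E(u):=\frac12\norm u^2-\frac1p\int_\G\chi|u|^p\,dx .
\]

\subsubsection{Our results}
For $p>6$, the multiplicity theorems of \cite{DHJ} (Theorems 1.4 and 1.6 there) assume that $D_A^2+V$ has $k$ distinct eigenvalues below its essential spectrum. They give $k$ solutions when $\mu$ is below a threshold depending on $k$. Our main theorem removes the spectral assumption and the bound on the mass, and gives infinitely many solutions.

\begin{theorem}\label{thmain}
Let $p>6$ and $\chi\equiv1$, and suppose that $\G$ is not a star. For every $\mu>0$, problem \eqref{P} has solutions $(u_n,\lambda_n)$, $n\in\mathbb N$, such that
\begin{equation}\label{asy}
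\lambda_n\to-\infty,\qquad\frac{E(u_n)}{|\lambda_n|}\to\frac{p-6}{2(p+2)}\,\mu .
\end{equation}
In particular $E(u_n)\to+\infty$. If $e$ is any bounded edge with no endpoint of degree two, the solutions can be chosen so that $u_n\to0$ uniformly outside $e$.
\end{theorem}

On a star the potential has to play a role. For $N\ne2$, we say that $V$ \emph{has a well} if it is nondecreasing and nonconstant on some open interval of one of the half-lines, oriented away from the origin. For $\G=\R$, we say that $V$ has a well if it is nonincreasing and nonconstant on some open interval, and nondecreasing and nonconstant on an open interval lying to the right of the first.

\begin{theorem}\label{thstar}
Let $p>6$ and $\chi\equiv1$, let $\G$ be a star, and suppose that $V$ has a well. For every $\mu>0$, problem \eqref{P} has a sequence of solutions satisfying \eqref{asy}.
\end{theorem}

For localized nonlinearities there is no exceptional graph.

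\begin{theorem}\label{thloc}
Let $p>6$ and $\chi=\chi_\K$, where $\K$ is a compact subgraph. For every $\mu>0$, problem \eqref{P} has a sequence of solutions satisfying \eqref{asy}.
\end{theorem}

When the spectrum is discrete, \cite[Theorem 1.4]{DHJ} gives infinitely many solutions if $p<6$, or if $p=6$ and $\mu$ is small. Neither restriction is needed.

\begin{theorem}\label{thdisc}
Let $p>2$ and $\chi=\chi_\K$, where $\K$ is a compact subgraph. Suppose that $D_A^2+V$ has no essential spectrum, as is the case when $\G$ is compact. For every $\mu>0$, problem \eqref{P} has solutions $(u_n,\lambda_n)$ with $\lambda_n\to+\infty$ and $E(u_n)\to+\infty$.
\end{theorem}

The next statement shows that Theorem \ref{thmain} fails on every star, and that Theorems \ref{thmain} and \ref{thloc} fail for every $p\le6$. It is essentially known; compare \cite{ACFN,ST}.

\begin{proposition}\label{sharp}
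Let $A\equiv0$ and $V\equiv1$.
\begin{enumerate}
\item[(i)] If $\G$ is a star, $\chi\equiv1$ and $p>6$, all solutions of mass $\mu$ have the same energy.
\item[(ii)] Let $\G$ consist of a bounded edge $\K$ with two half-lines attached at each end, and let $\chi\equiv1$ or $\chi=\chi_\K$. If $2<p<6$, the energies of the solutions of mass $\mu$ are bounded above. If $p=6$ and $\mu\le1/2$, there is no solution.
\end{enumerate}
\end{proposition}

\subsubsection{Further comments and remarks}

\begin{remark}
Theorem \ref{thmain} applies to all periodic graphs other than the line, and to all graphs with finitely many edges other than stars. To our knowledge it is new even for $A\equiv0$ and $V\equiv1$. Theorem \ref{thloc} extends the multiplicity result of \cite{CGJT} to arbitrary potentials. Theorem \ref{thdisc} extends the pure power, Kirchhoff case of \cite[Theorem 1.1]{GW}. Our solutions are of high energy, and we do not claim that they are positive.
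\end{remark}

\begin{remark}
Let $\G$ be a star, and let $V$ be $C^1$ on each half-line (on all of $\R$ if $N=2$). If $V$ has no well, then $\inf V$ is the limit of $V$ along one of the half-lines. Since $A$ can be gauged away on a star, Weyl sequences show that $\inf V$ lies in the essential spectrum, so no eigenvalue lies below it.

For such potentials and $p>6$, therefore, the spectral hypothesis of \cite[Theorems 1.5 and 1.6]{DHJ} gives infinitely many solutions of every mass on stars too. We have not been able to prove this on stars when $V$ is only locally integrable.
\end{remark}

\begin{remark}
The proofs use several known ideas. We truncate the nonlinearity outside one edge, following del Pino and Felmer \cite{dPF}. We penalize the mass, as in \cite{BES,DHJ,WC}; for \eqref{asy} our penalty has the opposite sign, and this replaces the monotonicity trick and Morse index estimates of \cite{CGJT}. The energy of the ODE on an edge was used to bound the mass from below in \cite{CGJT,GW}. Dirichlet-to-Neumann maps were used for states concentrated on edges in \cite{BMP,KP}, and clusters of spikes in one-dimensional wells appear in \cite{dPFT}.

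What lets us remove the truncation is the following observation. If $p>6$ and the mass is fixed, the ODE energy is so small that the solution must tend to zero at a branching endpoint of the edge, although its maximum tends to infinity. This argument breaks down on a loop with one or two other edges attached, such as the loop of the tadpole graph. On loops we use a degree argument which controls the phases of the bumps.
\end{remark}

\subsubsection{Plan of the paper}
Section \ref{secpre} contains estimates on a single edge and a minimax lemma. In Section \ref{secmod} we solve the truncated problem. Theorems \ref{thloc} and \ref{thdisc} are proved in Section \ref{secloc}, Theorem \ref{thmain} in Section \ref{secmain}, and Theorem \ref{thstar} and Proposition \ref{sharp} in Section \ref{secstar}.

The letters $c,C$ stand for positive constants whose values may vary.

\section{Preliminaries}\label{secpre}

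\subsection{Removing the magnetic potential on an edge}
Let $I$ be a compact interval in an edge and let $a$ be a primitive of $A$ on $I$. For $u\in X$, the \emph{gauged function} $w=e^{-ia}u$ satisfies $D_Au=-ie^{ia}w'$. Hence $w\in H^1(I)$, and $X$ embeds compactly in $C(\Lambda)$ for every compact subgraph $\Lambda$.

We also have $\big||u|'\big|\le|D_Au|$. So, if $x$ is an endpoint of an injective path $\Gamma$ of length $\delta$,
\begin{equation}\label{sup}
|u(x)|^2\le\delta^{-1}\norm u_{L^2(\Gamma)}^2+2\norm u_{L^2(\Gamma)}\norm{D_Au}_{L^2(\Gamma)} .
\end{equation}
Since $\delta$ can be chosen independently of $x$, the space $X$ embeds in $L^\infty(\G)$ and $E\in C^1(X,\R)$.

If $u$ is a weak solution of \eqref{P}, or of its truncation below, then $w\in W^{2,1}(I)$ solves the same equation with $A=0$. Parametrize the edges at a vertex $v$ starting from $v$, and take $a(0)=0$. The vertex conditions then read $w_e(0)=u(v)$ and $\sum_ew_e'(0)=0$.

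\subsection{Estimates on an interval}
We write $\omega=-\lambda$ and consider complex solutions of
\begin{equation}\label{ode}
w''=\big(W+\omega-|w|^{p-2}\big)w\quad\text{on }[0,\ell],\qquad0\le W\in L^1(0,\ell).
\end{equation}
Their energy and current are
\[
H:=\frac12|w'|^2-\frac\omega2|w|^2+\frac1p|w|^p,\qquad J:=\im(\bar ww').
\]
The current is constant, and $H'=W\re(\bar ww')$. By Gronwall's lemma the Cauchy problem is solvable on all of $[0,\ell]$, and its solution depends continuously, in $C^1$, on the data, on $\omega$ and on $W\in L^1$.

\begin{lemma}\label{lembound}
Let $p>2$ and $\omega\in\R$. If $w$ solves \eqref{ode}, $\norm W_1\le M$ and $\norm w_2^2\le M$, then
\[
|w'|^2+|w|^p\le C(1+|\omega|)^{\frac p{p-2}}\quad\text{on }[0,\ell],\qquad C=C(p,\ell,M).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the maximum of $g:=\frac12|w'|^2+\frac1p|w|^p=H+\frac\omega2|w|^2$. The oscillation of $H$ is at most $CQ^{\frac12+\frac1p}$. Hence
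\[
\ell Q\le\int_0^\ell g\,dx+CQ^{\frac12+\frac1p}+C|\omega|Q^{\frac2p}.
\]
We have $\int|w|^p\le CQ^{1-\frac2p}$. Multiplying \eqref{ode} by $\bar w$ gives $\int|w'|^2\le CQ^{\frac12+\frac1p}+M|\omega|+\int|w|^p$. Therefore
\[
Q\le C\big(Q^{\frac12+\frac1p}+Q^{1-\frac2p}+|\omega|Q^{\frac2p}+|\omega|\big),
\]
and Young's inequality concludes the proof.
\end{proof}

For $p>6$ and $\omega\to+\infty$ we always use the notation
\begin{equation}\label{scales}
\kappa:=\omega^{1/2},\qquad\sigma:=\omega^{1/(p-2)},\qquad\text{so that}\quad\sigma^2=o(\kappa).
\end{equation}
A soliton of frequency $\omega$ has height of order $\sigma$, width of order $1/\kappa$ and mass of order $\sigma^2/\kappa$. We write $O(\omega^{-\infty})$ for a quantity which is $O(\omega^{-m})$ for every $m$.

\begin{lemma}\label{lemdecay}
Let $p>6$. Suppose that $w''=qw$ and $|w|\le C\sigma$ on an interval of length at least $c\sigma^2/\kappa$, where $q$ is real and integrable and $q\ge\omega/2$. Then $|w|+|w'|=O(\omega^{-\infty})$ at some point of the interval.
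\end{lemma}

\begin{proof}
Let the interval be $[-r,r]$ and put $y=|w|^2$. Then
\begin{equation}\label{convex}
y''\ge2|w'|^2+\kappa^2y .
\end{equation}
Comparison with $\cosh(\kappa x)$ gives $y\le C\sigma^2e^{-\kappa r/2}=O(\omega^{-\infty})$ on $[-\frac r2,\frac r2]$. Moreover,
\[
\frac{r^2}2\min_{[-r/2,r/2]}|w'|^2\le\int_{-r/2}^{r/2}\Big(\frac r2-|x|\Big)y''\,dx\le y\Big(\frac r2\Big)+y\Big(-\frac r2\Big),
\]
and $1/r\le C\kappa$.
\end{proof}

\begin{lemma}\label{lemsmall}
Let $p>6$, and let $w$ and $W$ be as in Lemma \ref{lembound}. The following hold as $\omega\to+\infty$, uniformly in $w$ and $W$.
\begin{enumerate}
\item[(i)] $|w|\le C\sigma$ and $|w'|\le C\kappa\sigma$.
\item[(ii)] Each fixed interval $I\subset[0,\ell]$ contains a point where $|w|+|w'|=O(\omega^{-\infty})$.
\item[(iii)] $J=O(\omega^{-\infty})$, and $|H|\le C\kappa\sigma^2$ on $[0,\ell]$.
\end{enumerate}
\end{lemma}

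\begin{proof}
Part (i) is Lemma \ref{lembound}. For (ii), cut $I$ into $\lceil L\kappa/\sigma^2\rceil$ equal pieces, where $L$ is a constant. Their length is comparable to $\sigma^2/\kappa$, so it is much larger than $1/\kappa$. If a piece contains a point where $|w|^{p-2}\ge\omega/2$, then by (i) it contains an interval of length $c/\kappa$ on which $|w|\ge c\sigma$. It therefore carries mass at least $c\sigma^2/\kappa$, with $c$ independent of $L$. For $L$ large this cannot happen in every piece, and Lemma \ref{lemdecay} applies to a piece where it does not.

For (iii), evaluate $J$ and $H$ at the point given by (ii), and use $\int|H'|\le C\kappa\sigma^2$.
\end{proof}

\subsection{A minimax lemma}
We use the symmetric mountain pass theorem in the following form; compare \cite[Chapter 9]{R}.

\begin{lemma}\label{lemminimax}
Let $\mathcal I\in C^1(X,\R)$ be even and satisfy the Palais--Smale condition. Let $Z$ be a closed subspace and $Y$ a subspace with $\operatorname{codim}Z<\dim Y<\infty$. Let $B$ be a closed ball centered at $0$ for some norm on $Y$. Suppose that $\norm u>\rho>0$ on $\partial B$, and that
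\[
b:=\inf\{\mathcal I(u):u\in Z,\ \norm u=\rho\}>\max_{\partial B}\mathcal I .
\]
Then $\mathcal I$ has a critical value in $[b,\max_B\mathcal I]$.
\end{lemma}

\begin{proof}
Let $\gamma:B\to X$ be odd, continuous and equal to the identity on $\partial B$. The set $\{\norm\gamma<\rho\}$ is a bounded, open, symmetric neighborhood of $0$ in $Y$. By the Borsuk--Ulam theorem, the projection of $\gamma$ onto $Z^\perp$ vanishes at a point of its boundary. Thus $\inf_\gamma\max_B\mathcal I\circ\gamma\ge b$. This number is a critical value by the equivariant deformation lemma \cite[Theorem A.4]{R}.
\end{proof}

To choose $Z$, recall that the norm of a compact operator on $X$, restricted to the orthogonal complement of the first $j$ vectors of an orthonormal basis, tends to $0$ as $j\to\infty$.

\section{Modified functionals}\label{secmod}

In this section $p>6$, and $\Lambda$ is a compact subgraph on which $\chi=1$. Define $\tau>0$ by $(p-1)\tau^{p-2}=1/2$, and set
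\[
f(x,z):=\begin{cases}|z|^{p-2}z,&x\in\Lambda,\\ \chi(x)\min\{|z|,\tau\}^{p-2}z,&x\notin\Lambda,\end{cases}
\qquad F(x,z):=\int_0^1f(x,tz)\bar z\,dt .
\]
For $x\notin\Lambda$, the map $f(x,\cdot)$ is $\frac12$-Lipschitz and
\begin{equation}\label{Fbound}
0\le2F(x,z)\le f(x,z)\bar z\le\tfrac12|z|^2 .
\end{equation}
The functional $\tE(u):=\frac12\norm u^2-\int_\G F(x,u)\,dx$ is $C^1$. The \emph{truncated problem} is
\begin{equation}\label{T}
\tE'(u)+\omega(u,\cdot)_2=0,\qquad\omega\ge0 .
\end{equation}
If $(u,\omega)$ solves \eqref{T}, $\norm u_2^2=\mu$ and $|u|\le\tau$ outside $\Lambda$, then $(u,-\omega)$ solves \eqref{P} and $E(u)=\tE(u)$.

\begin{lemma}\label{lemcomp}
Suppose that $(u_j)$ is bounded in $X$, that $\omega_j\to\omega\ge0$ and that $\tE'(u_j)+\omega_j(u_j,\cdot)_2\to0$. Then $(u_j)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We may assume that $(u_j)$ converges uniformly on $\Lambda$. Testing with $u_i-u_j$ gives $\norm{u_i-u_j}^2\le\frac12\norm{u_i-u_j}_2^2+o(1)$ as $i,j\to\infty$. Since $V\ge1$, the sequence is Cauchy.
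\end{proof}

\begin{lemma}\label{lemapriori}
Let $(u,\omega)$ solve \eqref{T}, with $\norm u_2^2\le M$.
\begin{enumerate}
\item[(i)] If $\omega\le R$, then $\norm u\le C(M,R)$.
\item[(ii)] If $\Lambda\ne\G$, then $\sup_{\G\setminus\Lambda}|u|\le\max_{\partial\Lambda}|u|$.
\item[(iii)] As $\omega\to+\infty$, we have $\norm u_\infty\le C\sigma$ and
$\displaystyle\tE(u)=\frac{p-6}{2(p+2)}\,\omega\norm u_2^2+o(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Testing with $u$ gives $\frac12\norm u^2\le\int_\Lambda|u|^p$. Apply Lemma \ref{lembound} on each edge of $\Lambda$.

(ii) Let $t>\max_{\partial\Lambda}|u|$. Define $\varphi=(1-t/|u|)_+u$ outside $\Lambda$ and $\varphi=0$ on $\Lambda$. Then $\varphi\in X$. Outside $\Lambda$, where $|u|>t$,
\[
\re\big(D_Au\,\overline{D_A\varphi}\big)=\Big(1-\frac t{|u|}\Big)|D_Au|^2+\frac t{|u|}\big(|u|'\big)^2\ge0 .
\]
Testing with $\varphi$ and using \eqref{Fbound}, we get $\int_{\G\setminus\Lambda}(|u|-t)_+|u|\le0$.

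(iii) The bound on $\norm u_\infty$ follows from (ii) and Lemma \ref{lemsmall}. Put
\[
T=\int_\Lambda|D_Au|^2,\qquad m=\int_\Lambda|u|^2,\qquad P=\int_\Lambda|u|^p .
\]
On each edge of $\Lambda$, multiply \eqref{ode} by $\bar w$ and integrate; also integrate $2H$. By Lemma \ref{lemsmall}, the boundary terms, $\int_\Lambda V|u|^2$ and $H$ are all $O(\kappa\sigma^2)=o(\omega)$. Hence
\begin{equation}\label{poh}
T+\omega m-P=o(\omega),\qquad T-\omega m+\frac2pP=o(\omega).
\end{equation}
Test \eqref{T} with $u$ and subtract the first identity. By \eqref{Fbound},
\[
\int_{\G\setminus\Lambda}\Big(|D_Au|^2+\big(\tfrac12V+\omega\big)|u|^2\Big)dx=o(\omega).
\]
Thus $m=\norm u_2^2+o(1)$ and $\tE(u)=\frac T2-\frac Pp+o(\omega)$. Finally, \eqref{poh} gives $P=\frac{2p}{p+2}\omega m+o(\omega)$ and $T=\frac{p-2}{p+2}\omega m+o(\omega)$.
\end{proof}

\begin{proposition}\label{proptrunc}
For every $\mu>0$, problem \eqref{T} has solutions of mass $\mu$ with $\omega$ arbitrarily large.
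\end{proposition}

\begin{proof}
For $n\ge1$ consider
\[
E_n(u):=\tE(u)+n\big(\norm u_2^2-\mu\big)_+^2 .
\]
A critical point of $E_n$ with mass $m$ solves \eqref{T} with $\omega=4n(m-\mu)_+$. For any $u\in X$ of mass $m$, \eqref{Fbound} gives
\begin{equation}\label{AR}
E_n(u)-\frac15\langle E_n'(u),u\rangle\ge\frac3{20}\norm u^2+n(m-\mu)_+\Big(\frac m5-\mu\Big).
\end{equation}
For fixed $n$ the last term is bounded below. So Palais--Smale sequences are bounded, and $E_n$ satisfies the Palais--Smale condition by Lemma \ref{lemcomp}.

\emph{Step 1: critical values bounded independently of $n$.} Fix $\rho>2$. Choose a closed subspace $Z$ of finite codimension such that $\int_\Lambda|u|^p\le1$ whenever $u\in Z$ and $\norm u=\rho$. For such $u$,
\[
E_n(u)\ge\tE(u)\ge\rho^2/4-1>0 .
\]
Let $[0,\ell]$ be an edge of $\Lambda$ and let $Y_0\subset C_c^\infty((0,\ell),\R)$ have finite dimension greater than $\operatorname{codim}Z$. For $t\ge1$ set
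\[
Y=\{e^{ia(x)}\sqrt t\,\varphi(tx):\varphi\in Y_0\},\qquad B=\{u\in Y:\norm u_2^2\le\mu\},
\]
where the functions are extended by zero. On $\partial B$ we have $\norm u\ge ct$ and $\tE(u)\le Ct^2-ct^{(p-2)/2}$. Since $p>6$, we can fix $t$ so that $\norm u>\rho$ and $\tE(u)<0$ on $\partial B$. On $B$ we have $E_n=\tE$. Lemma \ref{lemminimax} gives critical points $u_n$ of $E_n$ with
\[
\rho^2/4-1\le E_n(u_n)\le\max_B\tE .
\]

\emph{Step 2: the limit $n\to\infty$.} Let $m_n$ be the mass of $u_n$ and $\omega_n=4n(m_n-\mu)_+$. If $m_n\ge6\mu$, then \eqref{AR} gives $E_n(u_n)\ge n\mu^2$. Hence $m_n\le6\mu$ for large $n$.

If $\omega_n\to+\infty$ along a subsequence, then $m_n>\mu$, and $E_n(u_n)\ge\tE(u_n)\to+\infty$ by Lemma \ref{lemapriori}(iii). So $(\omega_n)$ is bounded. It follows that $(m_n-\mu)_+\to0$, and that the penalty term $\omega_n^2/(16n)$ tends to $0$. By Lemmas \ref{lemapriori}(i) and \ref{lemcomp}, a subsequence of $(u_n,\omega_n)$ converges to a solution $(u,\omega)$ of \eqref{T} with
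\[
\tE(u)\ge\rho^2/4-1,\qquad\norm u_2^2\le\mu,\qquad\norm u_2^2=\mu\ \text{ if }\omega>0 .
\]

\emph{Step 3: the limit $\rho\to\infty$.} Since $\tE(u)\le\frac12\norm u^2$, Lemma \ref{lemapriori}(i) shows that $\omega\to+\infty$ as $\rho\to\infty$. In particular $\norm u_2^2=\mu$ for large $\rho$.
\end{proof}

\section{Proofs of Theorems \ref{thloc} and \ref{thdisc}}\label{secloc}

\begin{proof}[Proof of Theorem \ref{thloc}]
Take $\Lambda=\K$, so that $\tE=E$. Apply Proposition \ref{proptrunc} and Lemma \ref{lemapriori}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdisc}]
The assumption means that $X$ embeds compactly in $L^2(\G)$. We now subtract the penalty, and set
\[
E_n^-(u):=E(u)-n\big(\norm u_2^2-\mu\big)_+^2 .
\]
With $q=\min\{p,4\}$,
\begin{equation}\label{AR2}
E_n^-(u)-\frac1q\langle(E_n^-)'(u),u\rangle\ge\Big(\frac12-\frac1q\Big)\norm u^2 .
\end{equation}
Together with the compact embeddings, this gives the Palais--Smale condition.

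Fix $\rho>2$. Choose $Z$ of finite codimension such that $\norm u_2^2\le\mu$ and $\int_\K|u|^p\le1$ on the sphere of radius $\rho$ in $Z$. Let $Y$ be any subspace with $\operatorname{codim}Z<\dim Y<\infty$. Let $B$ be a ball in $Y$ so large that $\norm u>\rho$ and $E_1^-<0$ on $\partial B$. Since $E_n^-\le E_1^-$, Lemma \ref{lemminimax} gives critical points $u_n$ of $E_n^-$ with
\[
\rho^2/2-1\le E_n^-(u_n)\le\max_BE_1^- .
\]
They are bounded in $X$ by \eqref{AR2}. They satisfy $E'(u_n)=\lambda_n(u_n,\cdot)_2$ with $\lambda_n=4n(\norm{u_n}_2^2-\mu)_+$. Testing with $u_n$ gives $\lambda_n\mu\le\norm{u_n}^2$, so $(\lambda_n)$ is bounded.

By the compact embeddings, a subsequence of $(u_n,\lambda_n)$ converges to a pair $(u,\lambda)$ with $E'(u)=\lambda(u,\cdot)_2$, $\lambda\ge0$ and $E(u)\ge\rho^2/2-1$. Moreover $\norm u_2^2\le\mu$, with equality if $\lambda>0$.

If $\lambda\le R$, then Lemma \ref{lembound} bounds $|u|$ on $\K$, and hence bounds $\norm u^2=\lambda\norm u_2^2+\int_\K|u|^p$, independently of $\rho$. Therefore $\lambda\to+\infty$ as $\rho\to\infty$, and the mass is $\mu$ for large $\rho$.
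\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{secmain}

If $\G$ is a circle, apply Theorem \ref{thloc} with $\K=\G$. Otherwise erase all vertices of degree two. Since $\G$ is not a star, a bounded edge remains. So it suffices to prove the last assertion of the theorem.

Let $e=[0,\ell]$ be a bounded edge with no endpoint of degree two, and take $\Lambda=e$. By Lemma \ref{lemapriori}(ii)--(iii), it is enough to find solutions of \eqref{T} with
\begin{equation}\label{goal}
\norm u_2^2=\mu,\qquad\omega\to+\infty,\qquad u\to0\ \text{ on }\partial\Lambda .
\end{equation}

\subsection{Edges with distinct endpoints}
An endpoint of degree one does not belong to $\partial\Lambda$. So, if $e$ is not a loop, \eqref{goal} follows from Proposition \ref{proptrunc} and the next lemma.

\begin{lemma}\label{lemvertex}
Let $\Lambda=e$ be a bounded edge which is not a loop, and let $v$ be an endpoint of degree $d\ge3$. Solutions of \eqref{T} with mass $\mu$ satisfy $|u(v)|^2\le C\sigma^2/\kappa\to0$ as $\omega\to+\infty$.
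\end{lemma}

\begin{proof}
Consider short initial segments $[0,\delta]$ of the $d-1$ other branches at $v$. On each of them the gauged function satisfies $w''-\kappa^2w=Vw-f(x,w)$. By Lemma \ref{lemapriori}(iii), the right-hand side is $O(\sigma)$ in $L^1(0,\delta)$. Multiply by $\sinh(\kappa(\delta-x))/\sinh(\kappa\delta)$ and integrate by parts:
\[
w'(0)=-\kappa\coth(\kappa\delta)\,u(v)+\frac{\kappa\,w(\delta)}{\sinh(\kappa\delta)}+O(\sigma)=-\kappa u(v)+O(\sigma).
\]
The Kirchhoff condition now gives $w_e'(0)=(d-1)\kappa u(v)+O(\sigma)$. So the energy on $e$ satisfies
\[
2H(0)\ge|w_e'(0)|^2-\kappa^2|u(v)|^2\ge\big((d-1)^2-1\big)\kappa^2|u(v)|^2-C\kappa\sigma^2 .
\]
Since $(d-1)^2-1\ge3$, the claim follows from Lemma \ref{lemsmall}(iii).
\end{proof}

\subsection{Loops}
Now let $e$ be a loop at a vertex $v$ of degree at least $3$, and let $\Phi=\int_0^\ell A\,dx$. Two bumps of equal phase could approach $v$ from both sides of the loop, and then $u(v)$ would not be small. We avoid this by constructing solutions in which consecutive bumps have phases at least $\pi/4$ apart, also across $v$.

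\subsubsection{The rest of the graph}
Let $\G'$ be $\G$ with the interior of $e$ removed. It contains a segment of some length $\delta>0$ starting at $v$. We assume $\kappa\ge1/\delta$.

\begin{lemma}\label{lemext}
For each $z\in\C$ there are unique $\psi\in H^1_A(\G',\C)$ and $\mathcal N=\mathcal N(z,\omega)\in\C$ such that $\psi(v)=z$ and
\[
\re\int_{\G'}\Big(D_A\psi\,\overline{D_A\varphi}+(V+\omega)\psi\bar\varphi-f(x,\psi)\bar\varphi\Big)dx=\re\big(\mathcal N\,\overline{\varphi(v)}\big)
\]
for all $\varphi\in H^1_A(\G',\C)$. They depend continuously on $(z,\omega)$, and $\mathcal N(0,\omega)=0$. For $z\ne0$ the number $\mathcal N/z$ is real, and
\begin{equation}\label{Nbound}
\mathcal N/z\ge\kappa/2,\qquad\omega\norm\psi_2^2\le\mathcal N\bar z .
\end{equation}
\end{lemma}

\begin{proof}
Since $f(x,\cdot)$ is $\frac12$-Lipschitz on $\G'$ and $V\ge1$, the left-hand side defines a Lipschitz, strongly monotone operator of $\psi$. So there is a unique $\psi$ with $\psi(v)=z$ for which it vanishes whenever $\varphi(v)=0$. This $\psi$ is continuous in $(z,\omega)$, and is zero if $z=0$. The left-hand side then depends only on $\varphi(v)$, which defines $\mathcal N$.

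Taking $\varphi=i\psi$ shows that $\mathcal N\bar z$ is real. Taking $\varphi=\psi$ and using \eqref{Fbound} and \eqref{sup}, we get
\[
\mathcal N\bar z\ge\norm{D_A\psi}_2^2+\kappa^2\norm\psi_2^2\ge\frac\kappa2|z|^2 .\qedhere
\]
\end{proof}

For $s\in[0,1]$ consider the boundary value problem
\begin{equation}\label{Ps}
\begin{cases}
w''=(sV+\omega-|w|^{p-2})w\quad\text{on }[0,\ell],\\
e^{i\Phi}w(\ell)=w(0),\\
s\big(w'(0)-e^{i\Phi}w'(\ell)\big)=\mathcal N(w(0),\omega).
\end{cases}
\end{equation}
If $s=1$, the function equal to $e^{i\int_0^xA}w$ on $e$ and to $\psi$ on $\G'$ solves \eqref{T}, as one sees by integrating by parts on $e$. If $s=0$, then \eqref{Nbound} shows that \eqref{Ps} is the Dirichlet problem.

\subsubsection{Bumps}
Put $\sigma_*=(\omega/2)^{1/(p-2)}$. A \emph{bump} of $w$ is a connected component of $\{|w|>\sigma_*\}$. Outside the bumps we have $w''=qw$ with $q\ge\omega/2$, so \eqref{convex} holds there.

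\begin{lemma}\label{lembumps}
There are constants $0<c_1<c_2$, depending only on $p$, with the following property. Consider solutions of \eqref{Ps} with $\omega\to+\infty$ and
\[
|w(0)|\le\tau,\qquad\max|H|=o(\kappa^2\sigma^2),\qquad J=o(\kappa\sigma^2).
\]
For large $\omega$ we have $|w|'\ne0$ wherever $|w|=\sigma_*$. If $w$ has $k\ge1$ bumps, then
\begin{equation}\label{massk}
c_1k\,\frac{\sigma^2}\kappa\le\int_0^\ell|w|^2\,dx\le c_2k\,\frac{\sigma^2}\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Where $|w|=\sigma_*$,
\[
\big(|w|'\big)^2=2H+\omega\sigma_*^2-\frac2p\sigma_*^p-\frac{J^2}{\sigma_*^2}=\Big(1-\frac1p+o(1)\Big)\kappa^2\sigma_*^2 .
\]
This proves the first claim.

Let $\phi$ be the even, positive, decaying solution of $\phi''=\phi-\phi^{p-1}$ on $\R$. Define $y_0>0$ by $\phi(y_0)^{p-2}=1/2$, and put $m_0=\int_{-y_0}^{y_0}\phi^2$. Let $(a,b)$ be a bump. Extend $V$ by zero beyond $\ell$, and continue $w$ as a solution of the differential equation.

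Up to a constant phase, the Cauchy data of $y\mapsto\sigma^{-1}w(a+y/\kappa)$ at $y=0$ converge to those of $\phi$ at $-y_0$. The rescaled potential has $L^1$ norm $O(1/\kappa)$. By continuous dependence, the rescaled function converges to $\phi(\cdot-y_0)$ in $C^1([0,2y_0+1])$. Hence $\kappa(b-a)\to2y_0$, and the bump has mass $(m_0+o(1))\sigma^2/\kappa$, uniformly over all bumps.

On each of the $k+1$ complementary intervals we have $|w|\le\sigma$ and $|w'|^2\le\omega|w|^2+2H\le4\kappa^2\sigma^2$. Integrating \eqref{convex}, we find that such an interval has mass at most $8\sigma^2/\kappa$. So we may take $c_1=m_0/2$ and $c_2=m_0+17$.
\end{proof}

\subsubsection{Admissible solutions}
Fix a parity of $k$ for which
\[
(-1)^ke^{-i\Phi}=e^{i\Theta}\quad\text{with }|\Theta|\le\pi/2,
\]
and let $k$ be a large integer of this parity. The quantity $\sigma^2/\kappa$ decreases to $0$ as $\omega$ increases. Define $\omega_-<\omega_+$ by
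\begin{equation}\label{window}
c_1k\sigma^2/\kappa=2\mu\ \text{ at }\omega=\omega_-,\qquad c_2k\sigma^2/\kappa=\mu/2\ \text{ at }\omega=\omega_+ .
\end{equation}
Then $\omega_-\to+\infty$ as $k\to\infty$. Set $M=4\mu c_2/c_1$.

Extend each solution of \eqref{Ps} continuously to $[0,2\ell]$ by $w(x+\ell)=e^{-i\Phi}w(x)$. A solution with $s\in[0,1]$ and $\omega\in[\omega_-,\omega_+]$ is called \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] $\int_0^\ell|w|^2\le M$ and $|w(0)|\le\tau$.
\item[(b)] $w$ has exactly $k$ bumps $(a_1,b_1),\dots,(a_k,b_k)$ in $[0,\ell]$, listed from left to right.
\item[(c)] $\sum_{j=1}^k|\theta_j|\le3\pi/4$, where $a_{k+1}=a_1+\ell$ and $\theta_j\in(-\pi,\pi]$ is defined by $w(a_{j+1})=-e^{i\theta_j}w(b_j)$.
\end{enumerate}
By Lemma \ref{lemsmall}, condition (a) implies the hypotheses of Lemma \ref{lembumps}.

\begin{lemma}\label{lemstrict}
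As $k\to\infty$, admissible solutions satisfy, uniformly,
\[
\int_0^\ell|w|^2\le\frac M2,\qquad\sum_j|\theta_j|\le\frac\pi2+o(1),\qquad w(0)=o(1),\qquad w'(0)\ne0,\qquad w'(\ell)\ne0 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{massk} and \eqref{window}.

Put $z=w(0)$. If $s>0$, the extended function satisfies $w'(\ell^+)-w'(\ell^-)=\gamma w(\ell)$. Here $\gamma=\mathcal N(z,\omega)/(sz)\ge\kappa/2$ if $z\ne0$, and we take $\gamma=0$ if $z=0$.

\emph{The phases.} Since $(\arg w)'=J/|w|^2$, the total increment $\varepsilon$ of $\arg w$ over the $k$ bumps satisfies $|\varepsilon|\le\ell|J|/\sigma_*^2=o(1)$. From $w(a_{k+1})=e^{-i\Phi}w(a_1)$ we get $\sum_j\theta_j+\varepsilon\equiv\Theta$ modulo $2\pi$. By (c), the two sides differ by less than $2\pi$, so they are equal. It remains to show that no two of the $\theta_j$ have opposite signs.

Suppose $s>0$. On $[b_j,a_{j+1}]$ consider the real function $y=\im\big(\overline{w(b_j)}\,w\big)$. It satisfies $y(b_j)=0$, $y'(b_j)=J$ and $y''=qy$ with $q>0$. For $j=k$, its derivative also jumps by $\gamma y(\ell)$ at $\ell$. Hence $y(a_{j+1})=-\sigma_*^2\sin\theta_j$ has the sign of $J$, and vanishes if $J=0$. By (c), every $\theta_j$ has the sign of $-J$, and all vanish if $J=0$.

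If $s=0$, then $z=0$ and $J=0$, and the same argument gives $\theta_j=0$ for $j<k$. In both cases $\sum|\theta_j|=|\Theta-\varepsilon|\le\pi/2+o(1)$.

\emph{The value at the vertex.} If $z\ne0$, then $s>0$. In this case put
\[
r_0=\frac{w'(0)}{w(0)},\qquad r_1=-\frac{w'(\ell^-)}{w(\ell)},\qquad\text{so that}\quad r_0+r_1=\gamma\ge\frac\kappa2 .
\]
Suppose that $\re r_0\ge0$ and $\re r_1\ge0$. By \eqref{convex}, $|w|^2$ is convex on $[b_k,\ell]$ and on $[\ell,a_{k+1}]$, so $|w|\ge|z|$ on $[b_k,a_{k+1}]$. The argument of $w$ therefore changes by at most $\ell|J|/|z|^2$ on this interval. By (c) it changes by at least $\pi/4$. We have proved that
\begin{equation}\label{key}
\re r_0\ge0\ \text{ and }\ \re r_1\ge0\quad\Longrightarrow\quad\ell|J|\ge\frac\pi4|z|^2 .
\end{equation}

Assume that $|z|\ge\eta>0$ along a sequence $k\to\infty$. By Lemma \ref{lemsmall}(iii) and \eqref{scales}, $H=o(\kappa^2)$ and $J=o(1)$. Hence, for $i=0,1$,
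\[
|r_i|^2=\kappa^2-\frac2p|z|^{p-2}+\frac{o(\kappa^2)}{|z|^2}=(1+o(1))\kappa^2,\qquad|\im r_i|=\frac{|J|}{|z|^2}=o(1).
\]
Thus $\re r_i=\pm(1+o(1))\kappa$. Since $r_0+r_1\ge\kappa/2$, both signs are positive. This contradicts \eqref{key}, so $z=o(1)$.

\emph{The derivatives.} If $w'(0)=0$ or $w'(\ell)=0$, then $J=0$. Also $z\ne0$, because $w\not\equiv0$. One of $r_0,r_1$ is zero and the other equals $\gamma>0$. This again contradicts \eqref{key}.
\end{proof}

\subsubsection{The degree argument}
Fix a large $k$ of the chosen parity. For $s\in[0,1]$, $\omega\in[\omega_-,\omega_+]$, $\beta>0$ and $z\in\C$, let $w$ solve the differential equation in \eqref{Ps} with $w(0)=z$ and $w'(0)=\beta$. Put $\tilde z=e^{i\Phi}w(\ell)$ and $\tilde\beta=e^{i\Phi}w'(\ell)$. Let $\mathcal U$ be the relatively open set of parameters where $\tilde\beta\ne0$. Define a continuous map $\mathcal F:\mathcal U\to\C\times\R$ by
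\[
\mathcal F(s,\omega,z,\beta):=\Big(\mathcal N(z,\omega)-s(\beta-\tilde\beta),\ \re\big(\overline{(\tilde z-z)}\,\tilde\beta\big)\Big).
\]

The zeros of $\mathcal F$ are exactly the parameters in $\mathcal U$ for which $w$ solves \eqref{Ps}. Indeed, if the first component vanishes, then $\im(\bar z\beta)=\im(\bar z\tilde\beta)$: for $s>0$ because $\mathcal N\bar z$ is real, and for $s=0$ because $z=0$. Conservation of $J$ gives $\im(\bar z\beta)=\im(\bar{\tilde z}\tilde\beta)$. So $\overline{(\tilde z-z)}\,\tilde\beta$ is real, and the second component vanishes if and only if $\tilde z=z$.

Let $\mathcal Z$ be the set of zeros for which $w$ is admissible. \emph{The set $\mathcal Z$ is compact.} It is bounded by (a) and Lemma \ref{lembound}. A limit of points of $\mathcal Z$ gives a solution of \eqref{Ps} satisfying (a). By Lemma \ref{lembumps}, its modulus crosses the level $\sigma_*$ transversally. Since the solutions converge in $C^1$, conditions (b) and (c) pass to the limit. By Lemma \ref{lemstrict}, the limit has $\beta>0$ and $\tilde\beta\ne0$.

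\emph{The set $\mathcal Z$ is open in $\mathcal F^{-1}(0)$.} This follows from the same transversality, because the inequalities in (a) and (c) are strict by Lemma \ref{lemstrict}.

So there is a bounded, relatively open set $\mathcal O\supset\mathcal Z$ with $\overline{\mathcal O}\subset\mathcal U$ and $\overline{\mathcal O}\cap\mathcal F^{-1}(0)=\mathcal Z$. By homotopy invariance, the Brouwer degree of $\mathcal F(s,\omega,\cdot,\cdot)$ on the slice $\mathcal O_{s,\omega}$ does not depend on $(s,\omega)$.

\begin{lemma}\label{lemdegree}
This degree equals $\pm1$.
\end{lemma}

\begin{proof}
Take $s=0$. At a zero we have $z=0$, so $w$ is real and $H=\beta^2/2>0$. Such a $w$ is periodic and changes sign. Its amplitude $\alpha$ increases with $\beta$ and satisfies $\alpha^{p-2}>p\omega/2$. There is exactly one bump between consecutive zeros, and their distance is
\[
L(\beta)=2\int_0^1\Big(\frac2p\alpha^{p-2}(1-t^p)-\omega(1-t^2)\Big)^{-1/2}dt .
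\]
This function decreases strictly from $+\infty$ to $0$ as $\beta$ runs through $(0,+\infty)$. So exactly one value $\beta_k$ gives a Dirichlet solution with $k$ bumps, namely the one with $L(\beta_k)=\ell/k$.

We check that this solution is admissible. By scaling, $\kappa L(\beta)$ is a function of $\beta/(\kappa\sigma)$ alone. By \eqref{window}, $\kappa\ell/k\ge c\sigma^2\to\infty$, and so $\beta_k=o(\kappa\sigma)$. Thus Lemma \ref{lembumps} applies and gives (a). Condition (c) holds because $\theta_j=0$ for $j<k$ and $\theta_k=\Theta$. Hence the slice of $\mathcal Z$ is the single point $(z,\beta)=(0,\beta_k)$.

Near this point, deform the first component of $\mathcal F$ linearly to $z$, and replace $z$ by $tz$ in the second, with $t$ going from $1$ to $0$. By \eqref{Nbound}, this creates no zeros with $z\ne0$. The final map is $(z,\beta)\mapsto\big(z,\,w(\ell)w'(\ell)\big)$, where $w$ has Cauchy data $(0,\beta)$. Since $L$ is strictly decreasing, $w(\ell)w'(\ell)$ changes from negative to positive as $\beta$ crosses $\beta_k$.
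\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmain}]
Take $s=1$. The degree is nonzero, and there are no zeros on the boundary of $\mathcal O_{1,\omega}$ for $\omega\in[\omega_-,\omega_+]$. By the Leray--Schauder continuation theorem \cite{LS}, the set $\mathcal Z\cap\{s=1\}$ contains a connected subset which meets both $\{\omega=\omega_-\}$ and $\{\omega=\omega_+\}$.

Each of its points gives a solution $u$ of \eqref{T}, whose mass $\int_0^\ell|w|^2+\norm\psi_2^2$ varies continuously. By \eqref{Nbound}, \eqref{Ps} and Lemma \ref{lemsmall}(i), $\norm\psi_2^2\le C\kappa\sigma/\omega=o(1)$. By \eqref{massk} and \eqref{window}, the mass is at least $2\mu$ at $\omega_-$ and at most $\mu/2+o(1)$ at $\omega_+$. So it equals $\mu$ at some point.

As $k\to\infty$, these solutions satisfy $\omega\ge\omega_-\to+\infty$, and $u(v)\to0$ by Lemma \ref{lemstrict}. This is \eqref{goal}.
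\end{proof}

\section{Proofs of Theorem \ref{thstar} and Proposition \ref{sharp}}\label{secstar}

\begin{proof}[Proof of Theorem \ref{thstar}]
Suppose first that $N\ne2$. On the interval where $V$ is nondecreasing, $dV$ is a positive measure, and $dV(I_0)>0$ for some compact subinterval $I_0$. Bisect $I_0$ repeatedly, keeping each time a closed half with at least half of the measure. The common point $b$ of these intervals satisfies
\begin{equation}\label{density}
dV([b-r,b+r])\ge cr\qquad\text{for }0<r\le\delta,
\end{equation}
where $\delta$ is so small that $V$ is bounded and nondecreasing on $[b-\delta,b+\delta]$.

Insert a vertex at $b$, let $\Lambda=[0,b]$, and take the solutions given by Proposition \ref{proptrunc}. If $N=1$, the origin is not in $\partial\Lambda$. If $N\ge3$, Lemma \ref{lemvertex} applies at the origin. So \eqref{goal} holds once we show that $u(b)\to0$.

The gauged function $w$ is $C^1$ across $b$. By Lemmas \ref{lemsmall}(ii) and \ref{lemdecay}, there are points $x_0\in(b-\delta,b-\frac\delta2)$ and $x_1\in(b+\frac\delta2,b+\delta)$ where $|w|+|w'|=O(\omega^{-\infty})$. Consider
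\[
\widetilde H:=\tfrac12|w'|^2-\tfrac\omega2|w|^2+F(x,w).
\]
On both sides of $b$ we have $\widetilde H'=\frac12V(|w|^2)'$. Also $\widetilde H(b^+)\le\widetilde H(b^-)$, because the truncation lowers $F$. Take $V$ right-continuous and integrate by parts:
\[
\int_{(x_0,x_1]}|w|^2\,dV\le\Big[V|w|^2-2\widetilde H\Big]_{x_0}^{x_1}=O(\omega^{-\infty}).
\]

On the other hand, $|w'(b)|\le C\kappa\sigma$ and $|w''|\le C\omega\sigma$ on $[b-\delta,b+\delta]$. So $|w'|\le C\omega\sigma$ there. If $|w(b)|\ge\eta>0$ along a sequence, then $|w|\ge\eta/2$ within distance $c\eta/(\omega\sigma)$ of $b$. By \eqref{density}, the integral above is then at least $c\eta^3/(\omega\sigma)$, a contradiction. Hence $u(b)\to0$, and the theorem follows from Lemma \ref{lemapriori}.

If $\G=\R$, choose points $b_-<b_+$ in the two intervals in the same way, and take $\Lambda=[b_-,b_+]$. The argument above applies at $b_+$ and, after a reflection, at $b_-$.
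\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Put $\omega=1-\lambda$. On a half-line, the quantities $|u'|^2-\omega|u|^2+\frac2p\chi|u|^p$ and $\im(\bar uu')$ are constant and integrable, so they vanish. If $\omega\le0$, this forces $u=0$ on every half-line. In case (ii), the Cauchy data on the bounded edge then vanish too. So $\omega>0$ for every solution.

(i) Up to a constant phase, $u=\sigma\phi(\kappa x+y_e)$ on each half-line $e$, with $\phi$ as in the proof of Lemma \ref{lembumps}. By continuity all the $|y_e|$ are equal. By the Kirchhoff condition, either they all vanish or exactly half of the $y_e$ are positive. So the mass and the energy of $u$ are $N/2$ times those of $\sigma\phi(\kappa\,\cdot)$ on $\R$. The mass $\frac N2\norm\phi_2^2\sigma^2/\kappa$ determines $\omega$, and hence the energy.

(ii) Every point is the origin of an injective path of infinite length, so \eqref{sup} gives $\norm u_\infty^2\le2\sqrt\mu\,\norm{u'}_2$. Testing the equation with $u$,
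\[
\norm{u'}_2^2<\norm u_p^p\le\mu\big(2\sqrt\mu\,\norm{u'}_2\big)^{\frac{p-2}2}.
\]
For $p<6$ this bounds $\norm{u'}_2$, and hence the energy. For $p=6$ it gives $4\mu^2>1$.
\end{proof}

\end{document}
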